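\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\title{\bf Hearing a chain of $N$ different deltas: How many quantum wires share one band structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
\noindent We invert the band condition found by Cerver\'o and Rodr\'{\i}guez for a periodic chain with $N$ deltas of different couplings per cell. The spectrum determines the couplings, and it determines their order as soon as one pair of neighbours is known. Hence, up to shifts and reflection, a generic cell is unique and at most $(N-1)/2$ cells share a spectrum. Uniqueness does fail: couplings that follow a cotangent law give $\varphi(N)/2$ isospectral cells, where $\varphi$ is Euler's function. Our main theorem is a converse. There is an absolute constant $\delta>0$ such that, for large $N$, any spectrum shared by more than $N^{1-\delta}$ cells comes from the cotangent law. The largest number of isospectral cells is therefore exactly $\varphi(N)/2$ for all large $N$. The same value holds for every odd prime $N$ and for $3\le N\le7$.
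\end{abstract}
\vskip 0.4cm
{\bf PACS Numbers: 03.65.-w: Quantum Mechanics; 02.30.Zz: Inverse Problems; 73.21.Hb: Quantum Wires}
\newpage

A molecular wire is a sequence of atoms, and what one usually knows about it is the set of energies at which it conducts. It is natural to ask whether the sequence can be read from those energies. For an arbitrary periodic potential it cannot, since the potentials with given bands fill a torus, typically of infinite dimension \cite{MT}. A wire made of finitely many point scatterers per cell has far less freedom, and for it the question has a precise answer.

The model goes back to Kronig and Penney \cite{KP}. Cerver\'o and Rodr\'{\i}guez \cite{CR} obtained its band condition for $N$ equally spaced deltas with arbitrary couplings, and noted how irregular the bands become as $N$ grows. Later studies decide which gaps close when there are two interactions per cell \cite{Yosh}, and examine isospectrality for combs of generalized point interactions \cite{AAEF}. For delta couplings on compact graphs there are trace formulae \cite{EK} and uniqueness theorems for almost all graphs \cite{EKK}. In the tight-binding chain a large potential with $N$ different values has $N!$ real isospectral potentials, one near each rearrangement (Kappeler \cite{Kap}; see \cite{Sab} for an explicit threshold and asymptotics). We know of no earlier work that determines how many chains of $N$ different deltas can share a spectrum.

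Here we determine that number, and the chains that attain it, for all large $N$. In Section 1 we extract local invariants from the band condition and use them to rebuild the cell. Section 2 deals with the cotangent chains, for which the band condition can be summed in closed form. In Section 3 we prove that they are the only source of large isospectral families. Section 4 lists what remains open, and three Appendices contain the longer proofs.

\section{Inverse Problem}

We take the lattice spacing as unit of length and consider
\begin{equation}
H=-\frac{d^2}{dx^2}+2\sum_{j\in\mathbb Z}g_j\,\delta(x-j),\qquad g_{j+N}=g_j\in\mathbb R,\qquad N\ge3 .
\end{equation}
The coupling $g_j$ is the ratio $a/a_j$ of \cite{CR}. At energy $\epsilon^2$ the values of a solution at the sites satisfy $\psi_{j+1}+\psi_{j-1}=2h_j\psi_j$, with $h_j=\cos\epsilon+g_j\sin\epsilon/\epsilon$ \cite{BFLT}. The band condition is thus
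\begin{equation}
\cos(NQ)=\mathcal B(\epsilon)=\frac12\tr\prod_{j=0}^{N-1}\begin{pmatrix}2h_j&-1\\1&0\end{pmatrix},
\end{equation}
and multiplying out the trace gives the sums of products in \cite{CR}.

Throughout the paper {\bf the $N$ couplings of the given cell are pairwise different}, and $V$ denotes their set. Shifting or reversing a cell leaves the spectrum unchanged, so we identify such cells and call the result a {\it ring}. A {\it bond} of a ring is an unordered pair of neighbouring couplings. The {\it class} of a ring consists of all rings of $N$ real couplings with the same spectrum. We write $m$ for the number of rings in the class.

\subsection{The spectral polynomial}

Put $t=-2\sin\epsilon/\epsilon$, $z=-\epsilon\cot\epsilon$ and $\tau=t^{-2}$, so that $2h_j=t(z-g_j)$. A diagonal conjugation gives
\begin{equation}
2\mathcal B=t^NF(z,\tau),\qquad F(z,\tau)=\tr\prod_{j=0}^{N-1}L(g_j),\qquad L(g)=\begin{pmatrix}z-g&-\tau\\1&0\end{pmatrix}.
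\label{F}
\end{equation}
Although $z$ and $\tau$ depend on the same energy, they act as independent variables. In Appendix \ref{ap:spec} we show that {\bf two chains of period $N$ have the same spectrum, as a set, if and only if they have the same polynomial $F$.} Since $F(z,0)=\prod_j(z-g_j)$, all rings of a class are arrangements of the same set $V$. There are $(N-1)!/2$ arrangements to be told apart.

\subsection{Local invariants}\label{sec:local}

Each $v\in V$ is a simple root of $F(z,0)$. Hence $F=0$ has a unique formal solution
\begin{equation}
z=v+\zeta,\qquad \zeta=\sum_{k\ge1}c_k(v)\,\tau^k ,
\end{equation}
and the numbers $c_k(v)$ are the same for all rings of a class. To compute them, label a ring so that $g_0=v$ and put
\begin{equation}
d_j=\frac1{v-g_j},\qquad 0<|j|<N .
\end{equation}
Let $K(i,j)$ be the determinant of the tridiagonal matrix with diagonal $z-g_i,\dots,z-g_j$ and off-diagonal entries $\tau$ and $1$. Expanding \eqref{F},
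\[
F=(z-v)K(1,N-1)-\tau K(2,N-1)-\tau K(1,N-2).
\]
We may divide by $K(1,N-1)$, which is nonzero at $z=v$, $\tau=0$. The two quotients are finite continued fractions, and $F=0$ becomes
\begin{equation}
\zeta=\tau\,(f_1+f_{-1}),\qquad f_{\pm j}=\frac{d_{\pm j}}{1+d_{\pm j}\,(\zeta-\tau f_{\pm(j+1)})},\qquad f_{\pm N}=0 .
\end{equation}
Regard the $d_j$ as independent variables. Each further level of a fraction costs one power of $\tau$, because $\partial f_{\pm j}/\partial f_{\pm(j+1)}=\tau f_{\pm j}^2$. Solving order by order we find, for $k\le N-1$, that $c_k(v)=\Phi_k(d_{\pm1},\dots,d_{\pm k})$. The polynomial $\Phi_k$ does not depend on $N$ and has the form
\begin{equation}
\Phi_k=d_1^2\cdots d_{k-1}^2\,d_k+d_{-1}^2\cdots d_{-(k-1)}^2\,d_{-k}+\big(\text{terms in }d_{\pm1},\dots,d_{\pm(k-1)}\big).
\label{top}
\end{equation}
Writing $s(v)=c_1(v)$, the first two cases are
\begin{align}
s(v)&=d_1+d_{-1},\label{c1}\\
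c_2(v)&=d_1^2\,\big(d_2-s(v)\big)+d_{-1}^2\,\big(d_{-2}-s(v)\big).\label{c2}
\end{align}
This calculation is purely algebraic and holds equally for different complex couplings.

\subsection{Reconstruction of the cell}

For $v\in V$ define a real M\"obius map $\sigma_v$ by
\begin{equation}
\frac1{v-z}+\frac1{v-\sigma_v(z)}=s(v).
\label{sigma}
\end{equation}
It is an involution, it fixes $v$, and it depends only on the spectrum. Equation \eqref{c1} says that every ring of the class obeys
\begin{equation}
\boxed{\;g_{j+1}=\sigma_{g_j}(g_{j-1})\;}
\label{rec}
\end{equation}
One bond therefore generates the whole ring. In particular two rings of a class have no common bond, and each $v$ has $2m$ different neighbours in the class. We have proved:

\medskip\noindent{\bf Result I. The spectrum determines the set of couplings. The spectrum and any one bond determine the ring. Every class satisfies $m\le(N-1)/2$.}

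\medskip
The whole class is found by fixing $v$, running \eqref{rec} from each of its $N-1$ possible neighbours, and keeping the rings that reproduce $F$. If for one $v$ the sums $1/(v-b)+1/(v-c)$ are different for different pairs $\{b,c\}\subset V\setminus\{v\}$, then $m=1$. So the ring is unique outside finitely many algebraic hypersurfaces in the space of couplings.

\section{Cotangent Chains}

For $N=3$ and $N=4$, Result I gives $m=1$. Ambiguity first appears at $N=5$. With $x=\cot(\pi/10)$ and $y=\cot(3\pi/10)$, the rings
\[
(x,\;y,\;0,\;-y,\;-x)\qquad\text{and}\qquad(x,\;0,\;-x,\;y,\;-y)
\]
have the same bands. They run through five points as a pentagon and as a pentagram. In general, we call a ring {\it cotangent} if
\begin{equation}
g_j=u+w\cot\Big(\theta+\frac{\pi lj}{N}\Big),\qquad \gcd(l,N)=1,
\label{cot}
\end{equation}
with $u,w,\theta$ real, $w>0$ and $\sin N\theta\ne0$. This is the potential of the Maryland model at a rational frequency. Its solvability in the tight-binding setting is due to Grempel, Fishman and Prange \cite{GFP}, and the derivation of \eqref{cham} below follows the argument of Chambers \cite{Cham}. What we need is the resulting class.

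\medskip\noindent{\bf Result II. The class of a cotangent ring consists exactly of the $\varphi(N)/2$ rings \eqref{cot} with the same $u,w,\theta$. Their common band condition is}
\begin{equation}
\boxed{\;\cos(NQ)=\frac{e^{iN\theta}\,T_N(h_+)-e^{-iN\theta}\,T_N(h_-)}{2i\sin N\theta}\;}
\label{band}
\end{equation}
{\bf where $h_\pm=\cos\epsilon+(u\pm iw)\sin\epsilon/\epsilon$ and $T_N$ is the Chebyshev polynomial.}

\medskip
To see this, take complex numbers $p\ne p'$, $\xi\ne0$ with $\xi^N\neq1$, and a primitive $N$th root of unity $\omega$. Define couplings by
\begin{equation}
\frac{g_j-p}{g_j-p'}=\xi\omega^j .
\label{orbit}
\end{equation}
Since $L(g)$ is affine in $g$, we have $L(g_j)=\big(L(p)-\xi\omega^jL(p')\big)/(1-\xi\omega^j)$. The trace of the product of the numerators is a polynomial in $\xi$ of degree at most $N$. By cyclicity it is unchanged under $\xi\to\xi\omega$, so it contains only the powers $\xi^0$ and $\xi^N$. Using $\prod_j(1-\xi\omega^j)=1-\xi^N$ we get
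\begin{equation}
F=\frac{\tr L(p)^N-\xi^N\tr L(p')^N}{1-\xi^N},
\label{cham}
\end{equation}
which does not involve $\omega$. The choice $p=u+iw$, $p'=u-iw$, $\xi=e^{-2i\theta}$, $\omega=e^{-2\pi il/N}$ gives \eqref{cot} and \eqref{band}.

The steps $l$ and $-l$ give the same ring, while all other steps give $g_0$ different neighbours. This makes $\varphi(N)/2$ rings. To exclude further ones, use the identity
\[
\frac1{\cot\chi-\cot(\chi+\beta)}+\frac1{\cot\chi-\cot(\chi-\beta)}=\sin2\chi .
\]
It shows that for $v=u+w\cot\chi$ the map $\sigma_v$ exchanges the points $u+w\cot(\chi\pm\beta)$ for every $\beta$. By \eqref{rec}, the angles along any ring of the class form an arithmetic progression modulo $\pi$. Since the ring visits all of $V$, it has the form \eqref{cot}. This proves Result II.

For prime $N$ we have $\varphi(N)=N-1$, so the bound of Result I is attained. For $N=6$ that bound allows $m=2$, but in fact $m=1=\varphi(6)/2$. Indeed, the pairs that are not bonds of $(g_1,\dots,g_6)$ form a triangular prism, so up to a shift of labels a second ring would be $(g_1,g_3,g_5,g_2,g_6,g_4)$. Then $\sigma_{g_3}$ and $\sigma_{g_6}$ both exchange $g_1\leftrightarrow g_5$ and $g_2\leftrightarrow g_4$, so they are the same map. The coefficient of $\tau^2$ in $F$ is $(3z-g_1-g_3-g_5)(3z-g_2-g_4-g_6)$. Comparing it for the two rings, with $g_3\neq g_6$, gives $g_1+g_5=g_2+g_4$. The map is thus $z\mapsto g_1+g_5-z$, which cannot fix both $g_3$ and $g_6$.

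\section{Rigidity}

For composite $N$ there is room between $\varphi(N)/2$ and $(N-1)/2$, and the ratio of the two can be arbitrarily small. Our main theorem closes this gap for large $N$.

\medskip\noindent{\bf Result III. There are absolute constants $\delta>0$ and $N_0$ such that, for $N\ge N_0$, every class with $m>N^{1-\delta}$ is a cotangent class. Consequently, for all sufficiently large $N$,}
\begin{equation}
\boxed{\;\max m=\frac{\varphi(N)}2\;}
\label{max}
\end{equation}
{\bf and the maximum is attained by the cotangent rings only.}

\medskip
The second assertion follows from the first and Result II, because $\varphi(N)/N^{1-\delta}\to\infty$. The rest of this Section proves the first.

\subsection{Pencils}

A {\it pencil} is an unordered pair $P=\{p,p'\}$ of points of the Riemann sphere, possibly equal, called its base points. We say that $v\in V$ {\it belongs to} $P$ if $v$ is not a base point and $\sigma_v(p)=p'$. By \eqref{sigma} this means
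\begin{equation}
s(v)=\frac1{v-p}+\frac1{v-p'},
\label{pencil}
\end{equation}
with $1/\infty=0$. In a cotangent ring all couplings belong to $\{u+iw,u-iw\}$. We shall use two facts, proved in Appendices \ref{ap:cont} and \ref{ap:rich}.

\medskip\noindent{\bf Continuation theorem.} {\it Let $U\subset V$ be a nonempty set whose elements all belong to one pencil. Suppose that for each $v\in U$ there is a ring of the class in which both neighbours of $v$ lie in $U$. Then the class is a cotangent class.}

\medskip\noindent{\bf Concentration theorem.} {\it There are $\delta\in(0,\frac12)$ and $N_1$ with the following property. Let $V$ be a set of $N\ge N_1$ real numbers, and let $S$ be a nonempty finite set of M\"obius involutions with $|V\cap\sigma V|\ge N^{1-\delta}$ for all $\sigma\in S$. Then there are $p,p'$ such that $\sigma(p)=p'$ for at least $N^{-1/10}|S|$ elements of $S$.}

\medskip
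The first fact already settles the case of equality in Result I. If $m=(N-1)/2$, each $\sigma_v$ permutes $V$. The $\sigma_v$ then generate a finite group of isometries of the hyperbolic upper half plane, which has a fixed point $p$. A real involution with a real fixed point has negative determinant, so this means $\sigma_v(p)=\bar p$ for all $v$. Taking $U=V$ we conclude that {\bf for every $N\ge3$, $m=(N-1)/2$ holds if and only if $N$ is prime and the class is cotangent.}

\subsection{Covering the couplings by few pencils}

Assume now $m>N^{1-\delta}$, with $\delta$ as in the Concentration theorem and $N$ large. Each $\sigma_v$ permutes the $2m$ neighbours of $v$, so that theorem applies to every nonempty subset of $\{\sigma_v:v\in V\}$. We apply it repeatedly, each time removing all the involutions that send $p$ to $p'$. This gives different pencils $P_1,\dots,P_r$, with
\begin{equation}
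r\le1+N^{1/10}\ln N ,
\end{equation}
such that every $v\in V$ is a base point of one of them or belongs to one of them. For large $N$ we have $m>7r^2$.

Let $X$ be the set of $v\in V$ with at least one of these properties:
\begin{itemize}
\item $v=(p+q)/2$, where $p$ and $q$ are finite base points, equal or not, of any of the $r$ pencils;
\item $v$ belongs to two of the pencils.
\end{itemize}
There are at most $r(2r+1)$ points of the first kind. The right side of \eqref{pencil} is the logarithmic derivative of the monic polynomial whose roots are the finite base points. Two different such polynomials have a nonzero Wronskian of degree at most two, so there are at most $r(r-1)$ points of the second kind. Thus $|X|\le3r^2<N$. The set $V\setminus X$ is the disjoint union of sets $U_1,\dots,U_r$, where the elements of $U_i$ belong to $P_i$.

\subsection{The second invariant separates the pencils}

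Fix $v\in U_i$ and write $s=s(v)$. Different rings give $v$ different neighbours, so in at most $3r^2$ rings does $v$ have a neighbour in $X$. More than $4r^2$ rings remain, and we orient each one arbitrarily, with $g_0=v$. Then there are indices $k,l$ and five rings in which $g_1\in U_k$ and $g_{-1}\in U_l$. We claim that $k=l=i$.

Use the coordinate $Y=1/(v-z)$. Let $\rho,\rho'$ be the coordinates of the base points of $P_k$; they are finite because $v\notin X$. Put $d=d_1$. The involution $\sigma_{g_1}$ exchanges $Y=\infty$ and $Y=d_2$, so it has the form $(Y-d_2)(Y'-d_2)=\text{const}$. It fixes $d$ and sends $\rho$ to $\rho'$, hence $(d-d_2)^2=(\rho-d_2)(\rho'-d_2)$. With $\alpha=(\rho+\rho')/2$ and $\beta=(\rho-\rho')/2$ this reads
\[
2(d-\alpha)\,d_2=d^2-\alpha^2+\beta^2 .
\]
Here $d\ne\alpha$, since otherwise $\beta=0$ and $g_1$ would be a base point. Therefore
\begin{equation}
2d^2(d_2-s)=d^3+(\alpha-2s)d^2+\beta^2(d+\alpha)+\frac{\alpha^2\beta^2}{d-\alpha}=:R_{\alpha,\beta}(d).
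\end{equation}
Let $\tilde\rho,\tilde\rho',\tilde\alpha,\tilde\beta$ be the corresponding numbers for $P_l$. As $d_{-1}=s-d$, the invariant \eqref{c2} gives
\begin{equation}
R_{\alpha,\beta}(d)+R_{\tilde\alpha,\tilde\beta}(s-d)=2c_2(v)
\label{ident}
\end{equation}
for five different values of $d$. The cubic terms cancel, so after clearing denominators \eqref{ident} has degree at most four. It thus holds identically in $d$. The coefficient of $d^2$, the coefficient of $d$ and the polar part give, in turn,
\begin{equation}
s=\alpha+\tilde\alpha,\qquad \alpha^2+\beta^2=\tilde\alpha^2+\tilde\beta^2,\qquad\alpha^2\beta^2=\tilde\alpha^2\tilde\beta^2 .
\label{three}
\end{equation}
The last two equations say that $\rho^2+\rho'^2=\tilde\rho^2+\tilde\rho'^2$ and $\rho^2-\rho'^2=\pm(\tilde\rho^2-\tilde\rho'^2)$. After relabelling, $\rho=\pm\tilde\rho$ and $\rho'=\pm\tilde\rho'$. A relation $\rho=-\tilde\rho\ne0$ would make $v$ the midpoint of two finite base points, contrary to $v\notin X$. The same applies to $\rho'$. Hence $P_k=P_l$. The first equation in \eqref{three} now reads $s=\rho+\rho'$, so $v$ belongs to $P_k$ and $k=i$, as claimed.

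Every $v\in U_i$ therefore has both neighbours in $U_i$ in some ring. At least one $U_i$ is nonempty, and the Continuation theorem completes the proof of Result III.

\section{Concluding remarks}

The band condition of \cite{CR} loses very little information. It fixes the couplings and, generically, their order. In the worst case it leaves $\varphi(N)/2$ of the $(N-1)!/2$ rings undistinguished. We have proved this value for $3\le N\le7$, for odd prime $N$ and for all large $N$, and in the last two cases we have identified all the extremal chains. Since $F$ also encodes the discriminant of $\psi_{j+1}+\psi_{j-1}+\lambda g_j\psi_j$ for every $\lambda$, the same results count the tight-binding potentials that are isospectral at all coupling strengths.

Three points are left open. We have not computed $\delta$ or $N_0$, so \eqref{max} is unproved for the composite $N\ge8$ below the threshold. We do not know whether every class with $m\ge2$ is cotangent. Finally, cells with repeated couplings are not covered. For them, different words in two matrices can have identical traces \cite{Hor}, which is a separate source of isospectrality.

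\appendix
\section{Appendix: Spectrum and band condition}\label{ap:spec}

Equal polynomials $F$ give equal functions $\mathcal B$ and hence equal spectra. Conversely, let two chains of period $N$ have the same spectrum $\Sigma$.

The function $\mathcal B$ is entire in $E=\epsilon^2$, and by self-adjointness $\Sigma$ is the set of all complex $E$ with $\mathcal B\in[-1,1]$. Let $\gamma=\ln|\lambda|$, where $\lambda+\lambda^{-1}=2\mathcal B$ and $|\lambda|\ge1$. Then $\gamma$ is continuous, vanishes on $\Sigma$ and is harmonic elsewhere. In the basis $(\psi,\psi'/\epsilon)$, one lattice step is a rotation by the complex angle $\epsilon$ followed by a matrix $1+O(1/\epsilon)$. Thus
\[
\mathcal B=\cos N\epsilon+O\big(e^{N|\operatorname{Im}\epsilon|}/|\epsilon|\big),\qquad|\epsilon|\to\infty .
\]
Since $\max(1,|\mathcal B|)\le|\lambda|\le2|\mathcal B|+1$, the difference $\gamma-N|\operatorname{Im}\epsilon|$ is bounded in the whole plane.

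For the two chains, $|\gamma-\tilde\gamma|$ is therefore bounded. It is subharmonic off $\Sigma$, and the sub-mean inequality is trivial on $\Sigma$, where it vanishes. A bounded subharmonic function on the plane is constant, so $\gamma=\tilde\gamma$. At large negative energies $\mathcal B=\cosh\gamma=\tilde{\mathcal B}$, and analyticity gives $\mathcal B\equiv\tilde{\mathcal B}$.

Now take $\epsilon=\epsilon_0+n\pi$, with $0<\epsilon_0<\pi/2$ and $n=0,1,\dots$. The points $(z,\tau)$ obtained are all different and lie on the parabola $\tau=z^2/(4\cos^2\epsilon_0)$. The polynomial $F-\tilde F$ vanishes at them, hence on the whole parabola. These parabolas cover an open set as $\epsilon_0$ varies, so $F=\tilde F$.

\section{Appendix: Continuation theorem}\label{ap:cont}

Let $P=\{p,p'\}$ be the pencil. If $p\ne p'$, let $G$ be the group of M\"obius maps fixing both points. If $p=p'$, let $G$ consist of the identity and the parabolic maps fixing $p$. In a suitable coordinate $G$ is the group of multiplications or of translations, so it acts simply transitively on the complement of $P$. If $v$ belongs to $P$, then in that coordinate $\sigma_v$ is $z\mapsto v^2/z$ or $z\mapsto2v-z$, respectively. Hence
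\begin{equation}
\sigma_v(Mv)=M^{-1}v\qquad\text{for all }M\in G.
\label{flip}
\end{equation}

{\bf Step 1: orbits of $G$.} Let $v$ be finite and not a base point. Let $M\in G$ satisfy $M^j\ne1$ for $1\le j\le k$, and put $d_j(M)=1/(v-M^jv)$. We show that
\begin{equation}
\Phi_k\big(d_{\pm1}(M),\dots,d_{\pm k}(M)\big)\quad\text{\it does not depend on }M .
\label{model}
\end{equation}
We denote this common value by $c_k^P(v)$.

Put $\rho=1/(v-p)$ and $\rho'=1/(v-p')$, and suppose first that $p\ne p'$. In the coordinate $Y=1/(v-z)$, the map $M$ multiplies $(Y-\rho)/(Y-\rho')$ by some $\omega\neq0$. As $v$ sits at $Y=\infty$,
\begin{equation}
d_j(M)=\rho'+\frac{\rho-\rho'}{1-\omega^j}.
\label{dj}
\end{equation}
The expression in \eqref{model} is thus a polynomial $W(\rho,\rho';\omega)$ in $\rho,\rho'$ whose coefficients are fixed rational functions of $\omega$.

Take $\rho,\rho'$ nonzero and of different moduli, a prime $n>k+1$, and a primitive $n$th root of unity $\omega$. The points $M^jv$ then form a cell \eqref{orbit} of $n$ different complex couplings, with $\xi=\rho'/\rho$. By Section \ref{sec:local}, $W$ is the coefficient $c_k(v)$ of this cell. By \eqref{cham} it is the same for all $n-1$ choices of $\omega$. Since $n$ is arbitrarily large, the rational function $W(\rho,\rho';\cdot)$ is constant. This holds on an open set of pairs $(\rho,\rho')$, so $W=W(\rho,\rho')$ is independent of $\omega$ identically.

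If $p=p'$, then $d_j(M)=\rho+\kappa/j$ for some $\kappa\neq0$. This is the limit of \eqref{dj} for the parameters $(\rho+\kappa\eta,\rho;e^{-\eta})$ as $\eta\to0$. The expression in \eqref{model} equals $W(\rho,\rho)$, again independent of $M$.

\medskip
{\bf Step 2: induction along the rings.} Consider any ring of the class and any of its bonds with both ends in $U$, in either orientation. Label the ends $g_0,g_1$, and let $M\in G$ send $g_0$ to $g_1$. We prove for $1\le k\le N-1$, simultaneously for all such bonds, that
\begin{equation}
g_j=M^jg_0\qquad\text{for }-k\le j\le k+1 .
\label{ind}
\end{equation}
For $k=1$ this follows from \eqref{rec} and \eqref{flip}, applied at $g_0$ and at $g_1$. Assume \eqref{ind} for some $k\le N-2$. Note that $M^j\ne1$ for $1\le j\le k+1$, because $g_j\ne g_0$.

First let $v\in U$ be arbitrary, and choose a ring in which $g_0=v$ and $g_{\pm1}\in U$. If $g_1=Mv$, then $g_{-1}=M^{-1}v$. Applying \eqref{ind} to the bonds $(g_0,g_1)$ and $(g_0,g_{-1})$ gives $g_j=M^jv$ for all $|j|\le k+1$. Hence
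\begin{equation}
c_{k+1}(v)=c_{k+1}^P(v)\qquad\text{for every }v\in U.
\label{equal}
\end{equation}
The left side is a spectral invariant, so \eqref{equal} can be used in every ring of the class.

Return to an arbitrary bond $(g_0,g_1)$ with ends in $U$. By \eqref{ind}, $d_j=d_j(M)$ for $0<|j|\le k+1$, except possibly for $j=-k-1$. By \eqref{equal} and \eqref{model}, both sequences give the same value of $\Phi_{k+1}$. By \eqref{top}, $\Phi_{k+1}$ is affine in $d_{-k-1}$, with slope $d_{-1}^2\cdots d_{-k}^2\ne0$. So the last entries agree as well, that is, $g_{-k-1}=M^{-k-1}g_0$. The same argument for the reversed bond gives $g_{k+2}=M^{k+2}g_0$, and the induction is complete.

\medskip
{\bf Step 3: closing the ring.} A bond with both ends in $U$ exists by hypothesis. For it, \eqref{ind} with $k=N-1$ gives $g_j=M^jg_0$ for $0\le j\le N$. Thus $M$ has order exactly $N$. It sends the three real points $g_0,g_1,g_2$ to real points, so it is real. A real M\"obius map of finite order $N\ge3$ has nonreal fixed points $u\pm iw$, with $w>0$, and multiplies $(z-u-iw)/(z-u+iw)$ by a primitive $N$th root of unity. The ring therefore has the form \eqref{cot}, and by Result II its class is a cotangent class.

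\section{Appendix: Concentration theorem}\label{ap:rich}

Statements of this type are known in incidence geometry \cite{ElK,Bour,Mur,JZ}. We derive the form we need by the flattening method of Bourgain and Gamburd \cite{BG}, and claim no novelty for the argument.

A {\it $K$-approximate subgroup} is a finite symmetric subset $A$ of a group, containing the identity, such that $AA\subset ZA$ for a symmetric set $Z$ with $|Z|\le K$. We quote two results. In both, $K\ge2$ and $C_0$ is an absolute constant.
\begin{itemize}
\item {\it Weighted Balog--Szemer\'edi--Gowers lemma} \cite{BG,Tao}. If $\nu$ is a symmetric, finitely supported probability measure on a group and $\|\nu*\nu\|_2\ge\|\nu\|_2/K$, then $\nu(xA)\ge K^{-C_0}$ for some element $x$ and some $K^{C_0}$-approximate subgroup $A$.
\item {\it Breuillard--Green--Tao} \cite[Theorem 2.5]{BGT}. A $K$-approximate subgroup of $GL_3(\mathbb C)$ is covered by at most $K^{C_0}$ left cosets of a nilpotent subgroup.
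\end{itemize}
The M\"obius group embeds in $GL_3(\mathbb C)$ by its adjoint representation. So a measure $\nu$ on the M\"obius group that satisfies the hypothesis of the first result gives mass at least $K^{-C}$ to a left coset of a nilpotent subgroup $\Gamma$, with $C$ absolute. If $\Gamma$ is nontrivial, it preserves the one or two fixed points of a nontrivial central element. In every case a subgroup of index at most two in $\Gamma$ fixes a point $p$. Hence there is a point $q$ with
\begin{equation}
\nu\{M:M(p)=q\}\ge\tfrac12K^{-C}.
\label{coset}
\end{equation}

Fix an integer $J>80C$ and set $\delta=2^{-J-2}$. Let $\mu_0$ be the uniform measure on $S$, and let $\mu_{j+1}=\mu_j*\mu_j$. These measures are symmetric because $S$ consists of involutions. Let $\mathcal A_j$ be the self-adjoint operator that averages over $\mu_j$ on square-summable functions on the sphere, with counting measure. For the unit vector $e=N^{-1/2}\mathbf 1_V$ we have $\langle\mathcal A_0e,e\rangle\ge N^{-\delta}$ and $\langle\mathcal A_{j+1}e,e\rangle=\|\mathcal A_je\|^2\ge\langle\mathcal A_je,e\rangle^2$. Therefore
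\[
\frac1N\sum_M\mu_J(M)\,|V\cap MV|\ \ge\ N^{-2^J\delta}=N^{-1/4}.
\]
The maps with $|V\cap MV|\le2$ contribute at most $2/N$. For large $N$ the remaining maps thus carry $\mu_J$-mass at least $N^{-1/2}$. There are at most $N^6$ of them, since a M\"obius map is determined by the images of three points. The Cauchy--Schwarz inequality gives $\|\mu_J\|_2\ge N^{-7/2}$.

As $\|\mu_0\|_2\le1$, some $j<J$ satisfies $\|\mu_{j+1}\|_2\ge N^{-4/J}\|\mu_j\|_2$. We apply \eqref{coset} to $\nu=\mu_j$ with $K=N^{4/J}$. For large $N$ we have $K\ge2$ and $\frac12K^{-C}\ge N^{-1/10}$. Finally, $\mu_j$ is the law of a product $M\sigma$, where $\sigma$ is uniform on $S$ and independent of $M$ (with $M=1$ if $j=0$). For some value of $M$, then, a fraction at least $N^{-1/10}$ of the elements $\sigma\in S$ satisfy $\sigma(p)=M^{-1}(q)$. Taking $p'=M^{-1}(q)$ proves the theorem.

\end{document}
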